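\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dia}{\mathfrak{d}}
\newcommand{\ind}{\mathbf{1}}

\title{Diamagnetic constant of graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graphs on which a magnetic field can multiply the number of bound states of a Schr\"odinger operator only by a bounded factor: they are the graphs with an excluded minor. We start with explicit examples, which show that large clique minors force a large factor. We then prove that the factor is $O(h^2\log^3h)$ in the absence of a $K_h$ minor, for all hopping amplitudes, potentials and fields. The exponent $2$ cannot be lowered below $5/3$. The proof combines a time change of the ground state process with an estimate on the Laplace transform of its heat kernel on the diagonal. For the same graphs, it gives a higher order Cheeger inequality with no loss in the eigenvalue, and it shows that every reversible chain has a starting point from which it mixes within a constant times its relaxation time.
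\end{abstract}

\noindent{\footnotesize{\bf Key words or phrases:} diamagnetic inequality, bound states, heat kernel, time change, graph minors, spectral partitions.}

\tableofcontents

\section{Introduction}
In the tight binding description of a solid, an electron hops along the edges of a graph $G$. Its Hamiltonian is a symmetric matrix $Q$, with the electric potential on the diagonal and nonpositive hopping terms on the edges. A magnetic field multiplies each hopping term by a phase $\tau_{xy}$, which produces a new operator $Q^\tau$. The diamagnetic inequality \cite{Simon} says that this never lowers the ground state energy. If $N$ denotes the number of negative eigenvalues, or bound states, it reads
\begin{equation}\label{dia0}
N(Q)=0\quad\Longrightarrow\quad N(Q^\tau)=0.
\end{equation}
Fermions also occupy the excited levels, and these behave differently. The conjectured extension $N(Q^\tau)\le N(Q)$ is false, as is its analogue for sums of eigenvalues. This goes back to Avron, Herbst and Simon \cite{AHS} in the continuum and to Lieb in a discrete model; see \cite{Frank} for the history and \cite{LiebLoss,LiebFlux} for fluxes that lower the energy of lattice fermions.

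These counterexamples leave open whether the inequality survives up to a multiplicative constant. Let us call \emph{diamagnetic constant} of $G$ the smallest $\dia(G)\in[0,\infty]$ such that
\begin{equation}\label{dia}
N(Q^\tau)\le \dia(G)\,N(Q)\qquad\text{for all $Q$ and $\tau$}.
\end{equation}
The classical positive results are of another nature. Rozenblum \cite{Roz} and Frank \cite{Frank} showed that a power law bound on the counting function, valid at \emph{all} energies or coupling constants, passes to the magnetic operator with a larger constant. The underlying comparison of heat traces does not give \eqref{dia}. An operator with a single bound state can have arbitrarily many eigenvalues just above $0$, already on a star, and the heat trace counts them all.

We show that $\dia(G)$ is governed by the Hadwiger number $\eta(G)$, the supremum of the orders of the clique minors of $G$. For every graph with at least one edge,
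\begin{equation}\label{main}
\eta(G)-1\;\le\;\dia(G)\;\le\; C\,\eta(G)^2\log^3\eta(G),
\end{equation}
with an absolute constant $C$. Thus $\dia(G)$ is finite exactly when $G$ excludes a minor. It is bounded on the graphs of any given genus or treewidth, and it is infinite on $\Z^3$. We do not find the optimal exponent in the upper bound, but we prove that it is at least $5/3$.

To remove the eigenvalues just above $0$, we change time. The number of bound states depends only on the quadratic form, so the speed measure of the associated Markov chain is at our disposal. Heat kernels of time changed processes have been used to count bound states since Li and Yau \cite{LiYau}. We work with the transform
\begin{equation}\label{transform}
z(x)=\int_0^\infty t\,e^{-t}p_t(x,x)\,dt
\end{equation}
and with a decomposition along bridges. This technique appears in Lieb's bound \cite{Lieb76}, and Rhodes and Vargas \cite{RV} apply it to such transforms at each point of the diagonal of the Liouville heat kernel. Our main estimate is that, for every speed measure, \emph{some} vertex has $z(x)$ at most of the order of $N(Q)$. A fixed point argument then finds a speed measure which is essentially carried by such vertices. The estimate uses the method of flows and crossings of Biswal, Lee and Rao \cite{BLR} and of Kelner, Lee, Price and Teng \cite{KLPT}. Their eigenvalue bounds depend on the maximal degree. We need arbitrary weights, and for this reason we measure congestion on the level sets of the Green function instead of on the vertices.

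Two consequences do not involve magnetic fields. First, a reversible chain on a graph with an excluded minor has a starting point from which its $L^2$ mixing time is at most a constant times its relaxation time. Second, such a graph contains $k$ disjoint sets whose Dirichlet eigenvalues are at most $\lambda_{Ck}$. Lee, Oveis Gharan and Trevisan \cite{LOT} obtain a constant multiple of $\lambda_{2k}$ for Laplacians. In our version the whole loss is in the index, so that a potential of any sign is allowed.

\section{Forests and clique minors}\label{sec:ex}
We first look at cases that can be computed by hand. They give the lower bound in \eqref{main} and explain why minors enter the problem.

\subsection{Reminder about magnetic operators on graphs}
Let $G=(X,E)$ be a simple, locally finite graph. A \emph{Schr\"odinger operator} on $G$ is a real symmetric matrix $(Q_{xy})_{x,y\in X}$ such that $Q_{xy}\le0$ if $x\sim y$, and $Q_{xy}=0$ if $x,y$ are distinct and not adjacent. The diagonal is arbitrary. A \emph{magnetic field of rank $r$} is a family of unitary $r\times r$ matrices $(\tau_{xy})_{x\sim y}$ with $\tau_{yx}=\tau_{xy}^*$. For $u:X\to\mathbb C^r$ we set
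$$Q^\tau u(x)=Q_{xx}u(x)+\sum_{y\sim x}Q_{xy}\tau_{xy}u(y).$$
In the definition \eqref{dia} of $\dia(G)$ the rank is $1$.

We define $N(Q^\tau)$ as the supremum of the dimensions of the spaces of finitely supported functions on which $\langle u,Q^\tau u\rangle$ is negative definite, and $N(Q)$ likewise. The inequality $\langle u,Q^\tau u\rangle\ge\langle|u|,Q|u|\rangle$ gives \eqref{dia0}.

A finite set of vertices is \emph{unstable} if it carries a function $u$ with $\langle u,Qu\rangle<0$. We write $\nu(Q)$ for the supremum of the sizes of families of pairwise disjoint unstable sets.

Finally, $G$ has a \emph{$K_h$ minor} if it contains $h$ disjoint finite trees, any two of which are joined by an edge.

\subsection{Forests}
On a forest, choose a root in each component and let $U_x$ be the ordered product of the matrices $\tau$ along the path from the root to $x$. Then $\tau_{xy}=U_x^*U_y$, so $Q^\tau$ is unitarily equivalent to $r$ copies of $Q$. A forest with at least one edge therefore has $\dia(G)=1=\eta(G)-1$.

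\subsection{Large clique minors}
\begin{proposition}\label{clique}
If $G$ has a $K_h$ minor, then $\dia(G)\ge h-1$.
\end{proposition}

\noindent{\it Proof.} Let $B_1,\dots,B_h$ be the trees, and let $x_{ij}x_{ji}$ be an edge from $B_i$ to $B_j$. For $R>0$ define $Q$ by
$$\langle u,Qu\rangle=R\sum_i\sum_{xy\in E(B_i)}|u(x)-u(y)|^2-2\sum_{i<j}\mathrm{Re}\,\overline{u(x_{ij})}u(x_{ji})+\sum_{x\notin\bigcup B_i}|u(x)|^2.$$
Let $\tau=-1$ on the edges $x_{ij}x_{ji}$ and $\tau=1$ elsewhere. Suppose that $u$ equals a constant $v_i$ on each $B_i$, vanishes elsewhere, and that $\sum v_i=0$. Then
$$\langle u,Qu\rangle=\sum|v_i|^2,\qquad \langle u,Q^\tau u\rangle=-\sum|v_i|^2.$$
The second identity gives $N(Q^\tau)\ge h-1$. Now fix $b_i\in B_i$. The first identity and compactness of the unit sphere of $\mathbb C^{\bigcup B_i}$ show that, for large $R$, the form of $Q$ is positive on the hyperplane $\sum u(b_i)=0$. Hence $N(Q)\le1$.\qed

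\begin{remark}
In $\Z^3$ the inequality already fails for Dirichlet operators on finite sets with all hopping terms equal to $-1$. Let $B_i$ consist of $(3i,3i,1)$ and of the points $(s,3i,0)$, $(3i,s,2)$ with $3\le s\le 3h$. For $i<j$ add the point $w_{ij}=(3j,3i,1)$, which has one neighbor $x_{ij}\in B_i$ and one neighbor $x_{ji}\in B_j$. Write $u=R^{1/2}f$ on the trees and $u=R^{-1/2}f$ at the points $w_{ij}$. For a suitable potential, the energy is
$$R\sum_i\sum_{xy\in E(B_i)}|f(x)-f(y)|^2+\sum_{i<j}\Big(|f(w_{ij})-f(x_{ij})-f(x_{ji})|^2-2\,\mathrm{Re}\,\overline{f(x_{ij})}f(x_{ji})\Big).$$
The above proof applies, with $\tau=-1$ on the edges $w_{ij}x_{ji}$.
\end{remark}

The growth can be faster than linear. We use incidence graphs, which have also served as examples for the Colin de Verdi\`ere parameter \cite{KT}.

\begin{proposition}\label{hexagon}
There are $c>0$ and finite graphs with $\eta(G)$ arbitrarily large such that $\dia(G)\ge c\,\eta(G)^{5/3}$.
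\end{proposition}

\noindent{\it Proof.} Let $q$ be a prime power and $G$ the incidence graph of a generalized hexagon of order $(q,q)$. It is $(q+1)$-regular with $n=2(1+q+\dots+q^5)$ vertices, and the second largest eigenvalue of its adjacency matrix $A$ is $\sqrt{3q}$; see \cite[Section 6.5]{BCN}. Thus $Q=\sqrt{3q}-A$ has $N(Q)=1$. Counting edges gives $\eta(G)=O(q^3)$, and $\eta(G)\to\infty$ since the degree is unbounded (Theorem \ref{th:KT} below).

Let the $\tau_{xy}$ be independent uniform signs. The expected trace of $(A^\tau)^j$ is the number of closed walks of length $j$ which use every edge an even number of times. It vanishes for odd $j$. For $j=2l$ such a walk visits at most $l+1$ vertices. Those which visit fewer number $O_l(nq^{l-1})$. The others are contours of trees, and they number $(1+o(1))\frac1{l+1}\binom{2l}{l}nq^l$. So the expected spectral measure of $A^\tau/\sqrt q$ converges, as $q\to\infty$, to the semicircle law on $[-2,2]$. As $\sqrt3<2$, some choice of signs has $N(Q^\tau)\ge c'n$ with $c'>0$ absolute.\qed

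\section{Graphs with an excluded minor}
From now on $h\ge3$ and $G$ has no $K_h$ minor. The letters $c,C$ denote positive absolute constants. We need two results from graph theory.

\begin{theorem}[Kostochka \cite{Kos}, Thomason \cite{Tho}]\label{th:KT}
There is an integer $D$ with $1\le D\le Ch\sqrt{\log h}$ such that every simple graph with $n$ vertices and no $K_h$ minor has at most $Dn$ edges.
\end{theorem}

\begin{theorem}[Conroy and Filtser {\cite[Theorem 2]{CF}}]\label{th:pad}
There is $\beta\ge c/\log h$ with the following property. Let $d$ be the shortest path distance of a finite connected graph with nonnegative edge lengths and no $K_h$ minor. Then there is a random partition of the vertices into sets of $d$-diameter at most $1$ such that, for each vertex $x$, the closed ball $B(x,\beta)$ lies in a single part with probability at least $1/2$.
\end{theorem}

Edges of length zero are dealt with by contracting them. With $\beta\ge c/h^3$ the statement is due to Klein, Plotkin and Rao \cite{KPR}, and this is enough to prove that $\dia(G)$ is finite.

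\subsection{Time change and bridge decomposition}\label{sec:time}
Assume here that $X$ is finite, that $N(Q)\ge1$, and that $Q$ is irreducible, meaning that the edges with $Q_{xy}<0$ connect $X$. Call a function $W:X\to[0,\infty)$ \emph{critical} if the lowest eigenvalue of $Q+W$ is $0$. Then $W\neq0$. By the Perron--Frobenius theorem, the kernel of $Q+W$ is spanned by a positive function $\theta$, which we normalize by $\sum_xW_x\theta_x^2=1$. In particular $Q+2W$ is positive definite. We set
$$m_x=W_x\theta_x^2,\qquad c_{xy}=-Q_{xy}\theta_x\theta_y\quad(x\sim y),$$
and
\begin{equation}\label{defz}
g(x,y)=\frac{(Q+2W)^{-1}_{xy}}{\theta_x\theta_y},\qquad z_W(x)=\sum_yg(x,y)^2m_y.
\end{equation}
These quantities depend continuously on the critical function $W$.

Suppose now that $W>0$ everywhere. The operator
\begin{equation}\label{gen}
Lf(x)=\frac1{m_x}\sum_{y\sim x}c_{xy}\big(f(x)-f(y)\big)
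\end{equation}
is self-adjoint on $L^2(m)$, with Dirichlet form $\En(f)=\sum_{xy\in E}c_{xy}|f(x)-f(y)|^2$. Its opposite generates a reversible Markov chain $(Y_t)$, the ground state process run with speed measure $m$. Let $p_t(x,y)$ be its transition density with respect to $m$. We define $L^\tau$ by replacing $f(y)$ with $\tau_{xy}f(y)$ in \eqref{gen}. It is self-adjoint and nonnegative.

The equation $(Q+W)\theta=0$ reads $Q_{xx}\theta_x^2=\sum_yc_{xy}-m_x$. Hence
\begin{equation}\label{gs}
\langle\theta f,Q\,\theta f\rangle=\En(f)-\|f\|_m^2,\qquad \langle\theta f,Q^\tau\theta f\rangle=\langle f,(L^\tau-1)f\rangle_m.
\end{equation}
In the same way $Q+2W$ corresponds to $L+1$, so $g(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt$. By the semigroup property, $z_W$ is the transform \eqref{transform}.

Let $\mathrm{hol}_t$ be the ordered product of the matrices $\tau$ along the jumps of $Y$ up to time $t$, and let $\E^{x,x,t}$ denote expectation for the bridge from $x$ to $x$ of duration $t$. The next statement is a form of the bound of Birman \cite{Bir} and Schwinger \cite{Sch}.

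\begin{lemma}\label{bridge}
Let $W>0$ be critical and let $\tau$ have rank $r$. Then
\begin{equation}\label{eq:bridge}
\mathrm{Tr}\,(1+L^\tau)^{-2}=\sum_xm_x\int_0^\infty t\,e^{-t}\,\E^{x,x,t}[\mathrm{tr}\,\mathrm{hol}_t]\,p_t(x,x)\,dt.
\end{equation}
Consequently $N(Q^\tau)\le4r\sum_xm_xz_W(x)$.
\end{lemma}

\noindent{\it Proof.} Expanding $e^{-tL^\tau}$ in powers of the off-diagonal part of $L^\tau$ gives $e^{-tL^\tau}f(x)=\E^x[\mathrm{hol}_t\,f(Y_t)]$. We take the trace and integrate against $te^{-t}dt$ to obtain \eqref{eq:bridge}. Since $\mathrm{hol}_t$ is unitary, the right-hand side is at most $r\sum_xm_xz_W(x)$. By \eqref{gs}, $N(Q^\tau)$ is the number of eigenvalues of $L^\tau$ in $[0,1)$, and each of them contributes at least $1/4$ to the left-hand side.\qed

\subsection{Heat kernel on the diagonal}
In this subsection $L$ is any operator of the form \eqref{gen} on a finite graph with no $K_h$ minor. Here $m$ is a positive probability measure, and the conductances $c_{xy}\ge0$ make the chain irreducible.

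For $\lambda>0$, let $k(\lambda)$ be the largest number of nonzero real functions with pairwise disjoint supports such that $\En(f)<\frac\lambda2\|f\|_m^2$. An edge meets at most two of the supports, so every nonzero linear combination of such functions satisfies $\En(f)<\lambda\|f\|_m^2$. Therefore
\begin{equation}\label{kN}
1\le k(\lambda)\le\#\{\text{eigenvalues of $L$ in }[0,\lambda)\}.
\end{equation}

\begin{theorem}\label{th:heat}
There is a constant $C_h\le Ch^2\log^3h$ such that, for every $\lambda>0$,
$$\min_{x\in X}\ \lambda^2\int_0^\infty t\,e^{-\lambda t}p_t(x,x)\,dt\le C_h\,k(\lambda).$$
\end{theorem}

\begin{remark}
The minimum cannot be replaced by the mean under $m$. For the simple random walk on a star with $n$ leaves and $\lambda=1$, that mean is of order $n$, whereas $k(1)=1$.
\end{remark}

\noindent{\it Proof.} Dividing the conductances by $\lambda$, we may take $\lambda=1$. Put $k=k(1)$, $K=32k$ and $\epsilon=\beta^2/16$. Put also
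$$g(x,y)=\int_0^\infty e^{-t}p_t(x,y)\,dt,\qquad z(a,b)=\sum_yg(a,y)g(b,y)m_y.$$
We have to bound $Z=\min_xz(x,x)$. The kernel $g$ is symmetric and positive, and
\begin{equation}\label{mass}
\sum_yg(x,y)m_y=1,\qquad\sum_{a,b}z(a,b)m_am_b=1.
\end{equation}
Paths are oriented and self-avoiding, and a single vertex counts as a path. We rely on two lemmas, whose proofs are postponed.

\begin{lemma}\label{lem:close}
Let $\ell\ge0$ be edge lengths with $\sum_ec_e\ell(e)^2\le\epsilon$, and let $d$ be the associated distance. Then
$$(m\otimes m)\{(a,b):d(a,b)\le1\}\ge 2/K.$$
\end{lemma}

\begin{lemma}\label{lem:cross}
Let $\pi$ be a probability measure on paths under which the law of the pair of endpoints is at most $K\,m\otimes m$. Then two independent paths with law $\pi$ share a vertex with probability at least $1/(10^5D^2K)$.
\end{lemma}

Let $\mathcal H$ be the real $L^2$ space of $X\times\R_+$ with the measure $m(dy)\,s\,ds$. To a path $\gamma$ we attach the element of $\mathcal H$ which records the levels of the Green functions that it crosses:
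$$\Lambda_\gamma(y,s)=\ind\Big\{\min_{x\in\gamma}g(x,y)\le s<\max_{x\in\gamma}g(x,y)\Big\}.$$
For a probability measure $\pi$ on paths we set $\Lambda_\pi=\sum_\gamma\pi(\gamma)\Lambda_\gamma$.

Call a pair $(a,b)$ \emph{admissible} if $z(a,b)\le K$. By \eqref{mass}, the other pairs have $m\otimes m$-measure at most $1/K$. Let $\mathcal P$ be the set of probability measures on paths whose law of endpoints is carried by admissible pairs and is at most $K\,m\otimes m$. This set is nonempty, compact and convex. Choose $\pi\in\mathcal P$ which minimizes $\|\Lambda_\pi\|$. By convexity,
\begin{equation}\label{proj}
\langle\Lambda_\pi,\Lambda_{\tilde\pi}\rangle\ge\|\Lambda_\pi\|^2\qquad\text{for all }\tilde\pi\in\mathcal P.
\end{equation}

\medskip
\noindent\emph{Step one:} we prove that $\|\Lambda_\pi\|^2\le1/\epsilon$.

\medskip
For an edge $e=uv$, let $I_e(y)$ be the interval with endpoints $g(u,y)$ and $g(v,y)$, closed on the left and open on the right. Thus $\Lambda_e(y,s)=\ind\{s\in I_e(y)\}$. The resolvent equation states that
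$$\En\big(g(\cdot,y),f\big)+\langle g(\cdot,y),f\rangle_m=f(y)$$
for every real function $f$. Taking $f=\ind\{g(\cdot,y)>s\}$, we see that the current through a level set is at most $1$:
\begin{equation}\label{flux}
\sum_ec_e\,|I_e(y)|\,\ind\{s\in I_e(y)\}\le1.
\end{equation}
Let $\varphi\in\mathcal H$ be nonnegative, and give the edge $e=uv$ the length $\ell(e)=\langle\varphi,\Lambda_e\rangle$. We have $\int_{I_e(y)}s\,ds=|I_e(y)|\,(g(u,y)+g(v,y))/2$. The Cauchy--Schwarz inequality, first in $s$ and then in $y$, gives
$$\ell(e)^2\le\Big(\sum_ym_y\,|I_e(y)|\int_{I_e(y)}\varphi(y,s)^2\,s\,ds\Big)\Big(\sum_ym_y\frac{g(u,y)+g(v,y)}2\Big).$$
The last factor equals $1$ by \eqref{mass}. Summing with the help of \eqref{flux}, we get
$$\sum_ec_e\,\ell(e)^2\le\|\varphi\|^2.$$

We may assume that $\Lambda_\pi\ne0$, and we take $\varphi=\sqrt\epsilon\,\Lambda_\pi/\|\Lambda_\pi\|$. By Lemma \ref{lem:close}, the set $S$ of admissible pairs at distance at most $1$ has $m\otimes m$-measure at least $1/K$. Draw a pair from $m\otimes m$ conditioned on $S$, and join it by a shortest path. The law $\tilde\pi$ of this path belongs to $\mathcal P$. Every path satisfies $\Lambda_\gamma\le\sum_{e\in\gamma}\Lambda_e$, so $\langle\varphi,\Lambda_\gamma\rangle$ is at most its length. By \eqref{proj},
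$$\sqrt\epsilon\,\|\Lambda_\pi\|\le\langle\varphi,\Lambda_{\tilde\pi}\rangle\le1.$$

\medskip
\noindent\emph{Step two:} we prove that $\|\Lambda_\pi\|^2\ge(Z-2K)/(2\cdot10^5D^2K)$.

\medskip
We may assume that $Z>2K$. Let $\gamma,\gamma'$ have admissible endpoints $(a,b)$ and $(a',b')$, and suppose that they share a vertex $x$. Put $\alpha(y)=\min\{g(a,y),g(b,y)\}$ and define $\alpha'$ likewise. Then $\sum_ym_y\alpha(y)^2\le z(a,b)\le K$, and the same holds for $\alpha'$. Both $\Lambda_\gamma(y,s)$ and $\Lambda_{\gamma'}(y,s)$ equal $1$ when $\max\{\alpha(y),\alpha'(y)\}\le s<g(x,y)$. Hence
$$\langle\Lambda_\gamma,\Lambda_{\gamma'}\rangle\ge\frac12\sum_ym_y\big(g(x,y)^2-\alpha(y)^2-\alpha'(y)^2\big)\ge\frac{Z-2K}2.$$
For disjoint paths the scalar product is nonnegative. Averaging under $\pi\otimes\pi$ and using Lemma \ref{lem:cross} proves the claim.

\medskip
The two steps give $Z\le 2K+2\cdot10^5D^2K/\epsilon$. As $D^2/\epsilon\le Ch^2\log^3h$, the theorem follows.\qed

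\medskip
It remains to establish the two lemmas.

\medskip
\noindent{\it Proof of Lemma \ref{lem:close}.} The cutoff construction is the one of \cite{KLPT}. By Theorem \ref{th:pad}, there is a partition into sets of diameter at most $1$ for which the vertices $x$ whose ball $B(x,\beta)$ lies in one part have $m$-measure at least $1/2$. For each part $P$ let
$$f_P(x)=\min\{1,d(x,X\setminus P)/\beta\},$$
with $f_P=1$ if $P=X$. This function is supported in $P$, and $\sum_P\|f_P\|_m^2\ge1/2$. Each $f_P$ is $1/\beta$-Lipschitz and each edge meets at most two parts, so
$$\sum_P\En(f_P)\le 2\epsilon/\beta^2=1/8.$$
Call $P$ good if $\En(f_P)<\frac12\|f_P\|_m^2$. There are at most $k$ good parts. The other parts contribute at most $1/4$ to $\sum_P\|f_P\|_m^2$, so the good parts have total measure at least $1/4$. By the Cauchy--Schwarz inequality, $\sum_Pm(P)^2\ge1/(16k)=2/K$. Two points of the same part are at distance at most $1$, which proves the lemma.\qed

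\medskip
\noindent{\it Proof of Lemma \ref{lem:cross}.} We follow the sampling proof of the crossing number inequality, in the spirit of \cite{BLR,KLPT}. Cutting each route into three pieces, in order to read off a minor, is a device found in \cite{KL}. Let $p$ be the probability in the statement.

Reversing the path with probability $1/2$, we may assume that $\pi$ is invariant under reversal. Let $\sigma$ be the law of its endpoints. Starting from $U=X$, delete a vertex $a\in U$ as long as there is one with $\sigma(\{a\}\times U)<m_a/4$. Each deletion lowers $\sigma(U\times U)$ by less than $m_a/2$, so at the end $\sigma(U\times U)\ge1/2$. Let $\pi'$ be $\pi$ conditioned on having both endpoints in $U$, and let $\mu$ be the law of its starting point. Then $\pi'\le2\pi$, and $\mu\ge m/4$ on $U$. Two independent paths with law $\pi'$ meet with probability $p'\le4p$. The conditional law $P(a,\cdot)$ of the end of the path given its start satisfies
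\begin{equation}\label{step}
P(a,b)\le \frac{2Km_am_b}{\mu_a}\le M\mu_b\qquad(a,b\in U),\quad\text{where } M=32K.
\end{equation}

A \emph{route} is a triple of consecutive paths, called its pieces. Let $\Pi$ be the law of the route which starts from $\mu$ and draws each piece from $\pi'$ conditioned on its starting point. This law is invariant under reversal, and each piece has law $\pi'$. From \eqref{step} we obtain three bounds:
\begin{itemize}
\item[(a)] $P^3(a,b)\le M\mu_b$;
\item[(b)] given the starting point, the law of the second piece is at most $M\pi'$, and so is the law of the third piece;
\item[(c)] given the first piece, the law of the third piece is at most $M\pi'$.
\end{itemize}

Let $n=4DM+1$, and let $a_1,\dots,a_n$ be independent with law $\mu$. Given these points, and independently for all $i<j$, declare $ij$ to be a \emph{link} with probability $P^3(a_i,a_j)/(M\mu_{a_j})$, which is at most $1$ by (a). Equip each link with a route drawn from $\Pi$ conditioned on going from $a_i$ to $a_j$. We say that its first piece is attached to $i$ and its third piece to $j$. Given $a_i$ alone, $ij$ is a link with probability $1/M$, and its route then has law $\Pi$ conditioned on starting from $a_i$. After reversal, the same holds with $j$ in place of $i$. The expected number of links is $n(n-1)/(2M)=2Dn$.

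Two distinct links are \emph{in conflict} if a piece of one meets a piece of the other, where pairs of pieces attached to the same index are disregarded. A link is in conflict with itself if its first and third pieces meet. The probability of being present and in conflict is at most:
\begin{itemize}
\item $9p'/M^2$ for two links with no common index, by independence;
\item $8p'/M$ for two links with a common index $i$, by (b) and independence given $a_i$;
\item $p'$ for a link with itself, by (c).
\end{itemize}
Since $n\ge M$, the expected number of conflicts is at most
$$\frac{n^4}8\cdot\frac{9p'}{M^2}+\frac{n^3}2\cdot\frac{8p'}M+\frac{n^2}2\,p'\le\frac{6n^4p'}{M^2}.$$

Remove one link from each conflict, and let $F$ be the graph formed by the remaining links. For a vertex $i$ of $F$, let $B_i$ be the union of the remaining pieces attached to $i$. These sets are connected and pairwise disjoint. The middle piece of a remaining link $ij$ goes from $B_i$ to $B_j$, and it meets no other set $B_l$ and no other remaining middle piece. So $F$ is a minor of $G$, and it has at most $Dn$ edges by Theorem \ref{th:KT}. Taking expectations gives $6n^4p'/M^2\ge Dn$. As $n\le5DM$, we get $p'\ge1/(750D^2M)$, and so $p\ge1/(96000D^2K)$.\qed

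\medskip
On a tree, the central vertex is the reference point in the study of mixing \cite{BHP}. Theorem \ref{th:heat} provides a fast starting point whenever a minor is excluded.

\begin{corollary}\label{cor:mix}
Let $\lambda$ be the spectral gap of $L$. There is a vertex $x$ such that
$$\|p_t(x,\cdot)-1\|_m\le2\sqrt{C_h}\,e^{-\lambda t}\qquad\text{for all }t\ge1/(2\lambda).$$
In particular the $L^2$ mixing time from $x$ is $O(\lambda^{-1}\log h)$.
\end{corollary}

\noindent{\it Proof.} Let $(\phi_j)$ be a real orthonormal eigenbasis of $L$, with eigenvalues $\lambda u_j$. By \eqref{kN} we have $k(\lambda)=1$, so some $x$ satisfies $\sum_j\phi_j(x)^2(1+u_j)^{-2}\le C_h$. The square of the left-hand side is $\sum_{u_j\ge1}\phi_j(x)^2e^{-2\lambda tu_j}$. When $2\lambda t\ge1$, the function $(1+u)^2e^{-2\lambda tu}$ decreases on $[1,\infty)$, and the bound follows.\qed

\subsection{Number of bound states}
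Here is the main result.

\begin{theorem}\label{th:main}
Let $G$ be a locally finite graph with no $K_h$ minor. For every Schr\"odinger operator $Q$ on $G$ and every magnetic field $\tau$ of rank $r$,
$$N(Q^\tau)\le12\,C_h\,r\,\min\{N(Q),\nu(Q)\},\qquad C_h\le Ch^2\log^3h.$$
\end{theorem}

Together with Proposition \ref{clique}, this proves \eqref{main}.

\begin{remark}
The theorem applies to $Q-E$ for every energy $E$. On a finite graph, integrating in $E$ gives
$$\mathrm{Tr}\,(Q^\tau)_-^\gamma\le12\,C_h\,r\,\mathrm{Tr}\,Q_-^\gamma\qquad\text{for every }\gamma>0.$$
For $\gamma=1$, this says that a flux multiplies the binding energy of free fermions, at a given chemical potential, by a bounded factor at most.
\end{remark}

\noindent{\it Proof.} A finite dimensional space of finitely supported functions lives on a finite set. Restricting $Q$ to this set increases neither $N(Q)$ nor $\nu(Q)$, so we may assume that $X$ is finite. Adding a small $\delta>0$ to the diagonal leaves $N(Q^\tau)$ unchanged and again increases neither $N(Q)$ nor $\nu(Q)$. We may thus assume that all principal submatrices of $Q$ are invertible. The irreducible blocks can be treated one by one, and those without bound states contribute nothing by \eqref{dia0}. We are now in the setting of Subsection \ref{sec:time}.

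Put $Z=C_h\min\{N(Q),\nu(Q)\}$, and let $W>0$ be critical. By \eqref{gs}, the support of a function with $\En(f)<\frac12\|f\|_m^2$ is unstable, so $k(1)\le\nu(Q)$. By \eqref{gs} and \eqref{kN} we also have $k(1)\le N(Q)$. Theorem \ref{th:heat} gives
\begin{equation}\label{minz}
\min_xz_W(x)\le Z\qquad\text{for every critical }W>0.
\end{equation}
By Lemma \ref{bridge}, it is enough to find a critical $W>0$ with $\sum_xm_xz_W(x)\le3Z$.

\medskip
\noindent\emph{Step one:} we build speed measures which penalize large values of $z$.

\medskip
For $w\in(0,1]^X$, the lowest eigenvalue of $Q+tw$ is continuous and strictly increasing in $t$. It is negative at $t=0$ and tends to infinity. So there is a unique $t(w)>0$ such that $t(w)w$ is critical, and $t(w)$ is continuous in $w$. For $\kappa\in(0,1)$, Brouwer's theorem gives $w^\kappa\in[\kappa,1]^X$ such that, with $t_\kappa=t(w^\kappa)$ and $W^\kappa=t_\kappa w^\kappa$,
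\begin{equation}\label{fix}
w^\kappa_x=\max\Big\{\kappa,\ \min\Big\{1,\ 2-\frac{z_{W^\kappa}(x)}Z\Big\}\Big\}\qquad\text{for all }x\in X.
\end{equation}
Let $m^\kappa$ and $g^\kappa$ be associated with $W^\kappa$, and let $\psi^\kappa$ be the positive unit vector of $\ell^2(X)$ in the kernel of $Q+W^\kappa$. We let $\kappa\to0$ along a sequence for which $W^\kappa\to W\in[0,\infty]^X$ and $\psi^\kappa\to\psi\neq0$. By \eqref{minz}, we may also assume that a fixed vertex $o$ satisfies $z_{W^\kappa}(o)\le Z$ along this sequence. Then $W^\kappa_o=t_\kappa=\max_xW^\kappa_x$ by \eqref{fix}.

\medskip
\noindent\emph{Step two:} we show that $t_\kappa$ stays bounded.

\medskip
The vectors $W^\kappa\psi^\kappa=-Q\psi^\kappa$ are bounded. Hence $\psi$ vanishes outside $T=\{x:W_x<\infty\}$, and $Q_T\psi=-W\psi$ on $T$, where $Q_T$ is the principal submatrix. Since $Q_T$ is invertible, $W\psi$ is not identically zero on $T$. It follows that $\sum_xW_x^\kappa(\psi_x^\kappa)^2$ is bounded away from $0$.

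Suppose that $t_\kappa\to\infty$. Then $W_o^\kappa(\psi_o^\kappa)^2=(Q\psi^\kappa)_o^2/t_\kappa\to0$, so $m_o^\kappa\to0$. On the other hand, a positive definite matrix $A$ satisfies $(A^{-1})_{oo}\ge1/A_{oo}$, so
$$g^\kappa(o,o)\,m_o^\kappa=t_\kappa\,(Q+2W^\kappa)^{-1}_{oo}\ge\frac{t_\kappa}{Q_{oo}+2t_\kappa}\longrightarrow\frac12.$$
Keeping only the term $y=o$ in \eqref{defz}, we find that
$$z_{W^\kappa}(o)\ge\frac{\big(g^\kappa(o,o)m_o^\kappa\big)^2}{m_o^\kappa}\longrightarrow\infty.$$
This contradicts the choice of $o$.

\medskip
\noindent\emph{Step three:} we pass to the limit.

\medskip
By step two $W$ is finite, and it is critical by continuity of the lowest eigenvalue. Let $m$ be the associated measure. Then $m^\kappa\to m$ and $z_{W^\kappa}\to z_W$. If $z_W(x)>2Z$, then \eqref{fix} gives $W_x^\kappa=\kappa t_\kappa$ for small $\kappa$, so that $W_x=0$ and $m_x=0$. Therefore
$$\lim\sum_xm^\kappa_x\,z_{W^\kappa}(x)=\sum_xm_x\,z_W(x)\le2Z,$$
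and $W^\kappa$ has the required property for $\kappa$ small enough.\qed

\medskip
Without magnetic field, the theorem says that $N(Q)\le12C_h\,\nu(Q)$. This is the partition inequality announced in the introduction.

\begin{corollary}
Let $Q$ be a Schr\"odinger operator on a finite graph with no $K_h$ minor, with eigenvalues $\lambda_1\le\dots\le\lambda_{|X|}$. If $12C_h(k-1)<j\le|X|$, then there are $k$ disjoint nonempty sets $S_1,\dots,S_k$ such that the lowest eigenvalue of each principal submatrix $Q_{S_i}$ is at most $\lambda_j$.
\end{corollary}

\noindent{\it Proof.} For $\delta>0$ we have $N(Q-\lambda_j-\delta)\ge j$, hence $\nu(Q-\lambda_j-\delta)\ge k$. There are finitely many families of $k$ disjoint sets, so one of them is unstable for arbitrarily small $\delta$.\qed

\end{document}
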